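# One crossing, two octahedra: a short proof of Kumar's theorems on the Turaev–Viro volume conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar proved the Chen–Yang volume conjecture for several infinite families of links in $S^3$, and showed that every link is a sublink of one that satisfies it. We give a short proof of these theorems. The topology reduces to cutting a solid torus into two cubes. The sharp growth bound for quantum $6j$-symbols, which earlier proofs quote from Belletti, Detcherry, Kalfagianni and Yang, is proved here by a brief concavity argument.

## 1. Results and previous work

Throughout, $r$ is odd and $TV_r$ is the $SO(3)$ Turaev–Viro invariant at $q=e^{2\pi i/r}$. The Lobachevsky function
$$\Lambda(x)=-\int_0^x\log|2\sin u|\,du$$
is odd and $\pi$-periodic. The regular ideal octahedron has volume $v_8=8\Lambda(\pi/4)$.

Say that a 3-manifold $M$ has **property $(V_k)$** if it has a complete hyperbolic metric of volume $2kv_8$ and
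$$\frac{2\pi}{r}\log TV_r(M)=2kv_8+O\!\left(\frac{\log r}{r}\right).$$
Such a manifold satisfies the volume conjecture of Chen and Yang [CY]. We prove the following three theorems of Kumar [K, Theorems 3.1, 3.9 and 4.1]. The links and braids involved are described in Section 5.

**Theorem A (Kumar).** *Let $k\ge1$.*

1. *The complements of the links $L_k,J_k,K_k\subset S^3$ have property $(V_k)$.*
2. *The complement of the closure of the braid $b_k$ together with its axis has property $(V_k)$. It fibers over $S^1$ with fiber a punctured disk.*
3. *If a braid word has length $k$ and uses every generator, then its closure is a sublink of a link in $S^3$ whose complement has property $(V_k)$.*

All three come from one construction.

**Theorem B.** *Let $K\subset\mathbb C\times S^1$ be a smooth link. Suppose its projection to $\mathbb C$ is an immersion with connected image $D$, whose only multiple points are $k\geq1$ transverse double points. Let $P$ consist of one point in each bounded region of $\mathbb C\setminus D$. Then*
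$$M(K)=\big((\mathbb C\setminus P)\times S^1\big)\setminus K$$
*has property $(V_k)$.*

### Previous proofs

The known proofs of Theorem A have two halves.

The topological half identifies the complements with the fundamental shadow link complements of Costantino and D. Thurston [CT]. Kumar uses shadows and Stein factorizations of stable maps, and alternatively sequences of handle slides. Wong and Yang [WY] treat his links and the octahedral fully augmented links by surgery operations. Ibarra, McQuire and Purcell [IMP] treat the latter class by induction on circle packings. Y. Yang [Y] recently gave a short surgery proof of the related universality theorem of [CT].

The analytic half is due to Belletti, Detcherry, Kalfagianni and Yang [BDKY], building on work of Costantino [C]. Its hard step is the sharp upper bound for quantum $6j$-symbols. That step uses symmetries of the symbol and three technical lemmas. One of these maximizes a function of seven variables by separately examining its boundary, non-smooth and critical points. Later papers, including [IMP] and [S], quote the bound.

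### What is new

The contribution of this paper is a shorter proof of both halves.

* The $6j$ bound follows from a new inequality for two $2\times2$ matrices (Lemma 3). Its proof is an averaging argument. It needs no classification of critical points, no symmetries of the symbol and no numerical estimates.
* The octahedra are found directly in the link complement (Lemma 2), without shadows, stable maps, surgery or induction. This is an elementary form of the shadow decomposition in [CT], and is reminiscent of D. Thurston's placement of an octahedron at each crossing.
* The braids $b_k$ are handled directly from their words, by passing to a rotating frame.

We do not use the growth theorems of [BDKY] or any result of [K]. From quantum topology we use only three standard exact identities, stated in Section 4. The routine steps of that section follow [C] and [BDKY] and are included in full. We do not revisit Kumar's computer identification of some tabulated links or his applications to mapping class groups.

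## 2. Blocks

Color the faces of the regular ideal octahedron black and white in checkerboard fashion. The **block** is its double along the white faces. All dihedral angles of the octahedron are right angles, so the block is a hyperbolic manifold of volume $2v_8$ with totally geodesic boundary. The boundary consists of the four doubled black triangles. These are thrice-punctured spheres, which we call **pants**.

A **$k$-block manifold** is a connected orientable manifold obtained from $k$ blocks by gluing all their pants in pairs by homeomorphisms. These are the fundamental shadow link complements, and the next lemma is from [CT].

**Lemma 1.** *A $k$-block manifold has a complete hyperbolic metric of volume $2kv_8$.*

*Proof.* Every homeomorphism between pants is isotopic to an isometry, so we may glue by isometries. Choose small horoballs at the six vertices of the octahedron, invariant under its symmetries. They cut all cusps of all pants along horocycles of the same length, so the gluings match these horocycles. The horospherical cross-sections therefore close up, and the metric is complete. ∎

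**Lemma 2.** *The manifold $M(K)$ of Theorem B is a $k$-block manifold. Its gluing pants lie over the edges of the dual graph of $D$.*

*Proof.* Since $D$ is connected, its regions in $S^2=\mathbb C\cup\{\infty\}$ are disks. Draw the dual graph with vertex set $P\cup\{\infty\}$. Cutting $S^2$ along it gives $k$ squares, one for each double point. Identify each square with $[-1,1]^2$ so that $D$ meets it in the two coordinate axes.

The corresponding piece of $M(K)$ is $[-1,1]^2\times S^1$ with the four corner circles and two arcs removed. The arc $\alpha$ is the graph of an $S^1$-valued function $f$ on the $x$-axis. The arc $\beta$ is the graph of such a function $g$ on the $y$-axis, and $f(0)\ne g(0)$. Writing $S^1$ additively, rotate the circle over $(x,y)$ by
$$f(0)-f(x)+g(0)-g(y).$$
This makes both arcs horizontal, at different heights.

Cut at these two heights. We get two cubes, mirror images of each other. Each is missing six disjoint boundary arcs: its vertical edges $e_1,e_2,e_3,e_4$, a midline $\alpha$ of one horizontal face, and the perpendicular midline $\beta$ of the other. Shrink each missing arc to an ideal vertex. Number the $e_i$ cyclically, with $e_1,e_2$ on the side $x=1$. The faces then become the following ideal triangles:
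$$
\begin{array}{lcccc}
\text{vertical faces:}&\alpha e_1e_2,&\beta e_2e_3,&\alpha e_3e_4,&\beta e_4e_1;\\
\text{halves of horizontal faces:}&\beta e_1e_2,&\alpha e_2e_3,&\beta e_3e_4,&\alpha e_4e_1.
\end{array}
$$
This is an ideal octahedron with poles $\alpha,\beta$, and the two rows are its two checkerboard classes. The piece is the double of this octahedron along the second row, so it is a block. Its pants lie over the sides of the square. ∎

## 3. An inequality

Put $\tau(x,y)=\Lambda(x)+\Lambda(y)-\Lambda(x+y)$. We need three calculus facts. The first is the well-known concavity of the volume of an ideal tetrahedron as a function of its angles [R].

**(a)** *The function $\tau$ is concave on the triangle $x,y\ge0$, $x+y\le\pi$.*

With $w=\pi-x-y$, the negative of its Hessian in the interior is
$$\begin{pmatrix}\cot x+\cot w&\cot w\\ \cot w&\cot y+\cot w\end{pmatrix}.$$
This matrix has determinant $1$ and first entry $\sin y/(\sin x\sin w)>0$. Concavity extends to the boundary by continuity.

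**(b)** *If $s\in[0,\pi]$ and $x,y$ are real with $x+y\equiv s \pmod \pi$, then $\Lambda(x)+\Lambda(y)\le2\Lambda(s/2)$.*

The derivative of the $\pi$-periodic function $\Lambda(x)+\Lambda(s-x)$ has the sign of
$$\sin^2(s-x)-\sin^2x=\sin s\,\sin(s-2x).$$
So on the period centered at $s/2$, the function is largest at $s/2$.

**(c)** *If $0\le m\le\pi/4$, then $4\tau(m,m)\le v_8$.*

Indeed $\frac{d}{dm}\tau(m,m)=2\log(2\cos m)>0$ on this range, and $\tau(\pi/4,\pi/4)=2\Lambda(\pi/4)$.

For a real $2\times2$ matrix $X$, define
$$W(X)=\sum\Lambda(\text{entries})-\sum\Lambda(\text{row sums})-\sum\Lambda(\text{column sums}).$$
Grouping the entries by columns or by rows gives
$$
\begin{aligned}
W(X)&=\sum\tau(\text{columns})-\sum\Lambda(\text{row sums})\\
&=\sum\tau(\text{rows})-\sum\Lambda(\text{column sums}).
\end{aligned}\tag{1}
$$

**Lemma 3.** *If $X$ and $Y$ are nonnegative $2\times2$ matrices whose eight entries sum to $2\pi$, then*
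$$W(X)+W(Y)\le v_8.$$

*Proof.* We may assume that the entries of $X$ have sum $t\le\pi$. Replace both columns of $X$ by their average. The row sums do not change, so by (a) and the first line of (1), $W(X)$ does not decrease.

Both column sums of $X$ now equal $t/2$. The column sums $c,c'$ of $Y$ satisfy $-c-c'\equiv t\pmod\pi$. Applying (b) to $-c$ and $-c'$ gives
$$2\Lambda(t/2)+\Lambda(c)+\Lambda(c')\ge0.$$
By the second line of (1),
$$W(X)+W(Y)\le\sum_{i=1}^4\tau(x_i,y_i),$$
where the $(x_i,y_i)$ are the four rows of $X$ and $Y$.

Let $s_i\in[0,\pi)$ be the residue of $x_i+y_i$ modulo $\pi$. Since $s_i\le x_i+y_i$, the number $m=\frac18\sum s_i$ is at most $\pi/4$. By (b), (a) and (c) in turn,
$$\sum_{i=1}^4\tau(x_i,y_i)\le\sum_{i=1}^4\tau\Big(\frac{s_i}2,\frac{s_i}2\Big)\le4\tau(m,m)\le v_8.\qquad ∎$$

The function that governs the growth of $6j$-symbols is
$$V(a,b)=\sum_{i=1}^4\Lambda(a_i)+\sum_{j=1}^4\Lambda(b_j)-\frac12\sum_{i,j=1}^4\Lambda(a_i+b_j).$$

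**Corollary 4.** *If $a_1,\dots,a_4,b_1,\dots,b_4\ge0$ have sum $2\pi$, then $V(a,b)\le v_8$.*

*Proof.* We have
$$2V=\left[W\begin{pmatrix}a_1&b_1\\b_2&a_2\end{pmatrix}+W\begin{pmatrix}a_3&b_3\\b_4&a_4\end{pmatrix}\right]+\left[W\begin{pmatrix}a_1&b_3\\b_4&a_2\end{pmatrix}+W\begin{pmatrix}a_3&b_1\\b_2&a_4\end{pmatrix}\right],$$
because each variable occurs twice as an entry and each $a_i+b_j$ occurs once as a row or column sum. Apply Lemma 3 to each bracket. ∎

## 4. Growth of the invariants

Put $[m]=\sin(2\pi m/r)/\sin(2\pi/r)$ and $[m]!=[1]\cdots[m]$. The *colors* are $0,2,\dots,r-3$. A triple of colors is *admissible* if it satisfies the triangle inequalities and has sum at most $2r-4$.

Let $Z_r$ be the $SO(3)$ Reshetikhin–Turaev invariant of closed oriented 3-manifolds containing colored trivalent graphs [BHMV], with Kauffman variable $e^{\pi i/r}$. It is multiplicative under disjoint union. For a graph in $S^3$, $|Z_r|$ is $\eta=2\sin(2\pi/r)/\sqrt r$ times the absolute value of the Kauffman bracket. Framings affect only the phase of $Z_r$, so we ignore them. We use the following standard identities.

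**(Q1)** ([DKY, §3]; see also [BDKY, §5].) For any link $G$ in a closed oriented 3-manifold $N$,
$$TV_r(N\setminus G)=\kappa\sum_c|Z_r(N,G,c)|^2.$$
The sum is over all colorings of the components of $G$, and the normalization constant $\kappa>0$ is independent of $r$.

**(Q2)** ([BHMV].) Suppose a sphere meets the colored graph transversely in three points. Then $Z_r=0$ unless their colors are admissible. If they are, cut along the sphere and cap each side with a ball containing one trivalent vertex. This multiplies $|Z_r|$ by $\eta|\theta|$, where $\theta\ne0$ is the bracket of the theta graph with those colors. This expresses the fact that the vector space of such a sphere is one-dimensional.

**(Q3)** ([MV].) Color the planar tetrahedral graph so that its four vertices are admissible. Let $\mathrm{Tet}$ be its bracket, and let $\theta_1,\dots,\theta_4$ be the theta values of its vertices. Let $T_1,\dots,T_4$ be the half-sums of the colors at the vertices, and $Q_1,Q_2,Q_3$ the half-sums along the three 4-cycles. Then
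$$S:=\frac{|\mathrm{Tet}|}{|\theta_1\theta_2\theta_3\theta_4|^{1/2}}=\Big|\sum_z u_z\Big|,$$
where $\max T_i\le z\le\min(Q_1,Q_2,Q_3,r-2)$ and
$$u_z=\left|\frac{\prod_{i,j}[Q_j-T_i]!}{\prod_i[T_i+1]!}\right|^{1/2}\frac{(-1)^z[z+1]!}{\prod_i[z-T_i]!\,\prod_j[Q_j-z]!}.$$
Thus $S$ is the absolute value of the quantum $6j$-symbol. We set $S=0$ for inadmissible colorings.

**Lemma 5.** *Uniformly over all colorings, $\log S\le\frac r{2\pi}v_8+O(\log r)$. If all six colors equal $2p$, where $p=\lfloor(r-2)/4\rfloor$, then $\log S=\frac r{2\pi}v_8+O(\log r)$.*

*Proof.* Uniformly for $0\le m\le r-1$,
$$\log|[m]!|=-\frac r{2\pi}\Lambda\Big(\frac{2\pi m}r\Big)-m\log\Big(2\sin\frac{2\pi}r\Big)+O(\log r).\tag{2}$$
To see this, compare $\sum_{j=1}^m\log|2\sin(2\pi j/r)|$ with the corresponding integral on each of the four intervals of $[0,2\pi]$ where $\log|2\sin u|$ is monotone. Since $r$ is odd, the sample points are at distance at least $\pi/r$ from the zeros of the sine. So each end of each interval contributes an error $O(\log r)$.

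In $u_z$, replace $[z+1]!$ by $[z]!$ and $[T_i+1]!$ by $[T_i]!$. This changes $\log|u_z|$ by $O(\log r)$. Now apply (2). The terms linear in $m$ cancel, because $\sum T_i=\sum Q_j$ gives
$$\sum_{i,j}(Q_j-T_i)=\sum_iT_i,\qquad\sum_i(z-T_i)+\sum_j(Q_j-z)=z.$$
Set
$$a_i=\frac{2\pi}r(z-T_i),\qquad b_j=\frac{2\pi}r(Q_j-z)\quad(j\le3),\qquad b_4=\frac{2\pi}r(r-z).$$
These eight numbers are nonnegative and sum to $2\pi$. (The first seven are used in [BDKY], and an eight-factorial form of $u_z$ appears in [MWY].) Since $\Lambda(b_4)=-\Lambda(2\pi z/r)$ and $\Lambda(a_i+b_4)=-\Lambda(2\pi T_i/r)$, we obtain
$$\log|u_z|=\frac r{2\pi}V(a,b)+O(\log r).\tag{3}$$
There are at most $r$ terms $u_z$, so Corollary 4 gives the upper bound.

Now let all colors equal $2p$, with $r$ large. Then $3p\le z\le4p$, and for $z<4p$,
$$\frac{u_{z+1}}{u_z}=-\frac{[z+2]\,[4p-z]^3}{[z+1-3p]^4}>0,$$
because $r/2<z+2<r$ and $0<4p-z<r/2$. Hence $S\ge|u_z|$ for every $z$. For $z=\lfloor7p/2\rfloor$, all eight variables equal $\pi/4+O(1/r)$, so $V(a,b)=v_8+O(1/r)$. The lower bound follows from (3). ∎

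**Proposition 6.** *Every $k$-block manifold $M$ has property $(V_k)$.*

*Proof.* By Lemma 1, only the growth rate remains to be proved.

Topologically, an ideal octahedron is a tetrahedron with its corners cut off and its six original edges deleted. The white faces come from the original faces. The double of a tetrahedron is $S^3$. So the block is $S^3$ minus a planar tetrahedral graph and minus open balls about its four vertices.

Gluing the blocks with these edges restored gives a closed oriented manifold $N$ and a link $G$ with $M=N\setminus G$. The link has at most $6k$ components, and it meets each of the $2k$ gluing spheres in three points.

Fix a coloring $c$ of $G$ and apply (Q2) to all $2k$ spheres. If they are admissible, we obtain $k$ copies of $S^3$, each containing a tetrahedral graph. Each sphere gives two vertices, so
$$|Z_r(N,G,c)|=\frac{\prod_{\text{blocks}}\eta\,|\mathrm{Tet}|}{\prod_{\text{spheres}}\eta\,|\theta|}=\eta^{-k}\prod_{\ell=1}^kS_\ell(c),$$
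where $S_\ell(c)$ is the value of $S$ on the $\ell$-th block. By (Q1),
$$TV_r(M)=\kappa\,\eta^{-2k}\sum_c\prod_{\ell=1}^kS_\ell(c)^2.$$

This sum has at most $r^{6k}$ terms, all nonnegative. By Lemma 5, each is at most $\exp\big(\frac r{2\pi}\,2kv_8+O(\log r)\big)$, and the constant coloring $2p$ gives a term of this size. Since $\log\eta=O(\log r)$, the proposition follows. ∎

Lemma 2 and Proposition 6 prove Theorem B.

## 5. Proof of Theorem A

The map $(w,\zeta)\mapsto(w,\zeta)/\sqrt{1+|w|^2}$ identifies $\mathbb C\times S^1$ with the complement of an unknot $C$ in $S^3\subset\mathbb C^2$. The planes $\mathbb C\times\{\zeta\}$ become open disks spanning $C$. Hence $M(K)$ is the complement in $S^3$ of the link
$$K^+=K\cup C\cup(P\times S^1).$$
We call the components of $P\times S^1$ *rings*.

### Part 3: sublinks

Take any connected link diagram with $k\ge1$ crossings. Draw it on the disk $\mathbb C\times\{1\}$, and realize its link $K$ in a thin neighborhood of that disk. Then $K\subset K^+$, and $S^3\setminus K^+$ has property $(V_k)$ by Theorem B.

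The closure of a braid word of length $k$ that uses every generator has such a diagram. ∎

### Part 1: the links $K_k$, $J_k$ and $L_k$

In the construction just given, $C$ is a circle surrounding the diagram. Each ring passes vertically through one bounded region and closes up around $C$.

Let $e$ be an edge of the diagram that borders the unbounded region. Its dual edge $\gamma$ runs from a point $p\in P$ to $\infty$, and we take it to be radial near $\infty$. The closure of $\gamma\times S^1$ in $S^3$ is a disk bounded by the ring of $p$, pierced once by $e$ and once by $C$. By Lemma 2, this twice-punctured disk is one of the gluing pants.

Insert a half-twist of either sign between these two strands, next to the disk. A half-twist is the trace of an isotopy of the disk fixing its boundary. So the new link complement is obtained from the old one by cutting along that pair of pants and regluing by a homeomorphism, as observed by Adams [A]. It is therefore still a $k$-block manifold. By Proposition 6, it has property $(V_k)$, and this remains true after any number of such insertions at any such edges.

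Now take the $k$-crossing diagram of the unknot that consists of $k+1$ lobes in a row. Kumar's links, drawn in [K, Figure 1], are described in words as follows.

* $K_k$ is the link $K^+$ of this diagram. It has $5k+4$ crossings and $k+3$ components.
* $J_k$ is obtained by inserting a half-twist next to one end ring. It has $5k+5$ crossings and $k+2$ components.
* $L_k$ is obtained by inserting half-twists next to both end rings. It has $5k+6$ crossings, with $k+2$ components for odd $k$ and $k+3$ for even $k$.

All three complements have property $(V_k)$. The argument does not depend on the signs chosen for the $k$ crossings or the half-twists, or on which rings carry the half-twists. ∎

### Part 2: the braids $b_k$

Take $C$ as the braid axis. The complement of a closed braid and its axis is then the complement of the closed braid in $\mathbb C\times S^1$. Projection to $S^1$ fibers it by punctured disks. We show that for $b_k$ this manifold has the form $M(K)$, with $k$ double points.

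The first braid is $b_1=\sigma_1^{-2}\sigma_2^2\in B_3$. It is the motion in which the two outer points stay fixed and the middle point travels once along a figure eight around them. Theorem B applies, with $K$ the middle strand and $P$ the two fixed points.

Let $k\ge2$. For $1\le j\le k$, define elements of $B_{k+3}$ by
$$U_j=\sigma_{j+2}\cdots\sigma_3\,\sigma_2^2\,\sigma_3\cdots\sigma_{j+2},\qquad U_j'=\sigma_{j+2}\cdots\sigma_3\,(\sigma_2\sigma_1^2\sigma_2^{-1})\,\sigma_3\cdots\sigma_{j+2}.$$
Kumar's braids are
$$b_k=\begin{cases}U_1'U_2\,U_3'U_4\cdots U_{k-1}'U_k&k\text{ even},\\[2pt] \sigma_1\,U_1'U_2\,U_3'\cdots U_{k-1}U_k'&k\text{ odd}.\end{cases}$$
The relation $\sigma_2\sigma_1^2\sigma_2^{-1}=\sigma_1^{-1}\sigma_2^2\sigma_1$ gives $U_j'=\sigma_1^{-1}U_j\sigma_1$. So in both cases $b_k$ is conjugate to a word
$$\sigma_1^{\varepsilon_1}U_1\;\sigma_1^{\varepsilon_2}U_2\cdots\sigma_1^{\varepsilon_k}U_k,\qquad\varepsilon_j=\pm1.\tag{4}$$

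Consider the following motion of $k+3$ points in $\mathbb C$, with time $t\in\mathbb R/k\mathbb Z$.

* One point stays at $0$.
* For $1\le j\le k$, the point $x_j(t)=-(j+1)e^{2\pi i(t-j)/k}$ revolves uniformly.
* Two points rest at the ends of the segment $I=[-k-2,-1]$, except that they exchange places during each time interval $[j-\frac23,j-\frac13]$. They do so by moving monotonically along $I$ and passing each other at nonzero speed. They avoid collision by a $C^1$-small sidestep, on the side determined by $\varepsilon_j$.

*This motion is the closure of (4).* The point $x_j$ crosses $I$ only at time $j$. Re-time it so that it rests at $j+1$ except during $(j-\frac14,j+\frac14)$, when it makes its whole turn, still crossing $I$ at time $j$. Linear interpolation between the old and new angle functions causes no collision: the circles are disjoint, they avoid $0$ and the ends of $I$, and $x_j$ stays away from $I$ during every exchange.

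The rest positions are now
$$-k-2<-1<0<2<\dots<k+1.$$
The $j$-th exchange is $\sigma_1^{\varepsilon_j}$. It is followed by the turn of $x_j$, in which the point in position $j+3$ encircles those in positions $2,\dots,j+2$. That turn is $U_j$.

*Now view the original motion in the rotating frame.* That is, apply the homeomorphism
$$(w,t)\longmapsto(-e^{-2\pi it/k}w,\ t)$$
of $\mathbb C\times(\mathbb R/k\mathbb Z)$. The point $0$ stays fixed, and $x_j$ becomes the constant point $p_j=(j+1)e^{-2\pi ij/k}$.

The other two points travel once around the origin, at radii $1$ and $k+2$, exchanging radii $k$ times. Let $K$ be the link they trace. Its projection is the usual projection of a closed 2-braid, with one transverse double point for each exchange. Its bounded regions are a central region, which contains $0$, and $k$ bigons, each of which contains exactly one $p_j$.

The complement is therefore $M(K)$ with $P=\{0,p_1,\dots,p_k\}$, and Theorem B applies. ∎
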